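\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Pmor}{\mathcal{P}_{\bullet\to\bullet}}
\newcommand{\ac}{\text{\rm !`}}

\begin{document}

\title{Three homotopies and one cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko and Poncin used homotopy transfer to construct, for every Koszul operad, the resolution that governs homotopies between homotopy morphisms. We obtain their theorem from Sullivan's cylinder: adjoin contractible pairs of generators to the operad of homotopy morphisms, and make one triangular change of variables. The result is exactly their operad, but no transfer theorem is needed. The same construction shows that operadic homotopy, gauge homotopy, Quillen homotopy and concordance are the same relation.
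\end{abstract}

\maketitle

\section{Introduction}

Rational homotopy theory has two classical descriptions of a homotopy between maps out of a free differential graded (dg) algebra. One tensors the target with the polynomial forms on the interval. The other, going back to Sullivan, replaces the source by a cylinder, whose two ends differ by the exponential of a derivation; see \cite[\S2.2]{FOT} and \cite[\S II.5]{Tan}. For homotopy morphisms of homotopy algebras over a Koszul operad $\cP$, the following notions are in use:
\begin{itemize}
\item \emph{concordance}, where the target is tensored with forms on the interval;
\item \emph{Quillen homotopy} and \emph{gauge homotopy}, where homotopy morphisms are regarded as Maurer--Cartan elements;
\item Markl's \emph{operadic homotopy} \cite{Mar}, where a homotopy is an algebra over a resolution of the operad $\Pmor$ of morphisms of $\cP$-algebras, with prescribed generators and prescribed leading terms of the differential.
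\end{itemize}

The difficulty with the last notion is the existence of the resolution, called the \emph{homotopy hypothesis} in \cite{DP}. Markl's inductive argument was incomplete (see \cite[\S3.3]{DP}), and Doubek \cite{Dou} carried that method through for Koszul operads generated in a single arity and degree. The case of an arbitrary Koszul operad is the main theorem of Dotsenko and Poncin \cite[Th.~3 and~4]{DP}. They apply the transfer theorem for homotopy cooperads \cite{DV} to a sequence of retracts, prove that the resulting structures converge, and compute the leading terms of the limit. To see that the limit is a resolution, they invert homotopy quasi-isomorphisms of homotopy cooperads, relying on Koszul duality for operads whose colours have automorphisms.

\smallskip

Our purpose is to give a simpler proof. We write down Sullivan's cylinder on the operad of homotopy morphisms, keeping the two algebra structures fixed. In its original generators this operad is visibly a resolution, and its differential visibly squares to zero. A single integral then yields both the prescribed generators and the leading terms (Theorem~\ref{th:main}). This proves the homotopy hypothesis. The remaining assertions of \cite[Th.~3]{DP}, on the retracts and the stabilisation of the transferred structures, follow quickly: the $N$-th transferred differential equals that of the cylinder in arities less than $N$ (Theorem~\ref{th:transfer}). Both proofs use only the basic definitions of Koszul duality and the K\"unneth formula. One point in the wording of the homotopy hypothesis needs care, and is discussed in Remarks~\ref{rem:reading} and~\ref{rem:Lie}.

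The cylinder construction is not ours, and neither is its link with gauge equivalence. Buijs, F\'elix, Murillo and Tanr\'e \cite[\S5]{BFMT} recognised the Lawrence--Sullivan interval as such a cylinder, and Guan \cite{Guan} used Sullivan's cylinder to describe gauge equivalence in $L_\infty$- and $A_\infty$-algebras. These are the closest precedents for our argument. Robert-Nicoud and Vallette \cite[\S4]{RNV} describe the $L_\infty$-analogue of that interval by a gauge flow, and make gauge homotopies of $L_\infty$-morphisms explicit. Other cylinders for dg operads are due to Fresse \cite{Fre} for cobar constructions and to Muro \cite{Mur} in the nonsymmetric case. The homotopy relations themselves are studied through model categories in \cite{Val}, and for $A_\infty$-morphisms in \cite{Orn}. What we add is the application of Sullivan's cylinder to the homotopy hypothesis, and its identification with the operad of~\cite{DP}.

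\smallskip

Section~\ref{sec:prelim} contains the operadic background, and Section~\ref{sec:notions} the definitions of homotopy. The homotopy hypothesis is proved in Section~\ref{sec:cylinder}. In Section~\ref{sec:concordance} we compare the cylinder with the transferred structures and with the other notions of homotopy. Section~\ref{sec:further} concerns operads that are not Koszul.

\section{Operadic preliminaries}\label{sec:prelim}

\subsection{Conventions}

We work over a field $\kk$ of characteristic zero, with homological grading and the Koszul sign rule; our general reference is \cite{LV}. Operads have no operations of arity zero. We fix a Koszul operad $\cP$ with $\cP(1)=\kk$. We write $\cC=\cP^{\ac}$ for its Koszul dual cooperad, $\overline{\cC}$ for the part of $\cC$ of arity at least two, and $\cP_\infty$ for the cobar construction of $\cC$. Koszulness means that $\cP_\infty\to\cP$ is a quasi-isomorphism. Free operads are denoted by $\cF$ and coproducts by~$\vee$.

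We use two colours $x$ and $y$. Let $\cA$ be the dg operad consisting of one copy of $\cP_\infty$ in each colour. It is freely generated by operations $\mu(c)$ of colour $x$ and $\nu(c)$ of colour $y$, of degree $|c|-1$, for $c\in\overline{\cC}$. All other generators will be \emph{mixed}, meaning that their inputs have colour $x$ and their output has colour $y$. They come in families $f=(f(c))_{c\in\cC}$ depending linearly and equivariantly on $c$, and we write $f_1$ for the unary member $f(\id)$. Different mixed vertices of a tree lie below disjoint nonempty sets of leaves, so \emph{a tree of arity $n$ has at most $n$ mixed vertices}.

For an operad $\cO$, let $\cO_{<n}$ be the suboperad generated by all operations of arity less than $n$. For $a,b$ of arity $n$, we write
\[
a\equiv b\qquad\text{if}\qquad a-b\in\cO_{<n}.
\]
Every derivation preserves this relation. If $\cO$ is free, then for any choice of free generators $\cO_{<n}$ is spanned by the trees all of whose vertices have arity less than $n$.

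\subsection{Adjoining and changing generators}

We shall use two standard facts.

\begin{proposition}\label{prop:basic}\leavevmode
\begin{enumerate}
\item[(a)] Let $\cO\vee\cF(E\oplus dE)$ be obtained from a dg operad $\cO$ by freely adjoining an $\mathbb{S}$-module $E$ and its differentials. The inclusion of $\cO$ and the retraction that kills $E\oplus dE$ are quasi-isomorphisms.
\item[(b)] Let $w\mapsto w'$ be a map of graded $\mathbb{S}$-modules $W\to\cA\vee\cF(W)$. Suppose that for $w$ of arity $n$, the element $w'-w$ lies in the suboperad generated by $\cA$ and the $W(k)$ with $k<n$. Then the $w'$ freely generate $\cA\vee\cF(W)$ over $\cA$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\kappa$ be the derivation that vanishes on $\cO$ and $E$ and sends $de$ to $e$. On the direct summand spanned by composites containing exactly $m$ new generators, $d\kappa+\kappa d$ is multiplication by $m$. Hence the summands with $m>0$ are acyclic.

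(b) Let $\psi$ be the endomorphism fixing $\cA$ with $\psi(w)=w'$. Its inverse is defined by induction on arity, by the formula $\psi^{-1}(w)=w-\psi^{-1}(w'-w)$.
\end{proof}

\subsection{The operad of homotopy morphisms}

Two homotopy $\cP$-algebras together with a homotopy morphism form an algebra over the dg operad $\cM=\cA\vee\cF(f)$, where $|f(c)|=|c|$ and
\begin{equation}\label{eq:mor}
df=f\star\mu-\nu\circledast f ;
\end{equation}
see \cite[\S10.2]{LV}. Here $f\star\mu$ is the infinitesimal decomposition $\cC\to\cC\circ_{(1)}\cC$ followed by $f$ at the root and $\mu$ at the other vertex. Similarly, $\nu\circledast f$ is the full decomposition $\cC\to\cC\circ\cC$ followed by $\nu$ at the root and $f$ at the other vertices. By convention $\mu(\id)=\nu(\id)=0$. In particular,
\begin{equation}\label{eq:morlead}
df_1=0,\qquad df(c)\equiv f_1\,\mu(c)-\nu(c)\,f_1^{\otimes n}\quad\text{for }c\in\cC(n),\ n\ge2.
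\end{equation}

There is a surjection of dg operads $\cM\to\Pmor$ which is $\cP_\infty\to\cP$ in each colour, sends $f_1$ to the structure morphism, and kills $f(\overline{\cC})$. The next statement is known \cite{Mar,MV}; we include a short proof.

\begin{proposition}\label{prop:M}
The map $\cM\to\Pmor$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
On operations with output $x$, the map is $\cP_\infty\to\cP$. On operations with output $y$, it is
\[
\cP_\infty\circ(\kk\id_y\oplus R)\longrightarrow\cP\circ(\kk\id_y\oplus\kk f_1),\qquad R=f(\cC)\circ\cP_\infty .
\]
By the K\"unneth formula, its restriction to the subcomplex $\cP_\infty\circ(\kk\id_y\oplus\kk f_1)$ is a quasi-isomorphism. It remains to show that the inclusion of this subcomplex is one too.

Filter by the number of mixed vertices; the filtration is finite in each arity. The term $\nu\circledast f$ raises that number, so the associated graded complex is a composite product of complexes, where $R$ carries the differential given by $df=f\star\mu$. In arity one, $R$ is $\kk f_1$. In higher arities, $R$ is the cone of an isomorphism. Indeed, the trees with root $f_1$ span a subcomplex, and the component of $d$ from the other trees to this subcomplex is the bijection that replaces the root $f(c)$ by $f_1\mu(c)$. So $\kk f_1\to R$ is a quasi-isomorphism, and the K\"unneth formula finishes the proof.
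\end{proof}

\subsection{The transfer formula}\label{sec:formula}

This subsection is needed only to state Theorem~\ref{th:transfer}. A homotopy cooperad is the same thing as a quasi-free dg operad, its cobar complex: the cooperation indexed by a tree is the component of the differential having that shape.

Consider a dg operad $\cA\vee\cF(W)$ with $W$ mixed. On $W$, write $d=d_1+d_+$, where $d_1$ is the linear part, and suppose that $d_+w$ involves only mixed generators of smaller arity than $w$. Let $i\colon U\to W$ and $p\colon W\to U$ be chain maps with $\id-ip=d_1H+Hd_1$. The formula of \cite{DV}, as used in \cite{DP}, is the following sum over nested trees. One applies $d_+i$ to an element of $U$; at each mixed vertex obtained, one either applies $p$ and stops, or applies $-d_+H$ and continues in the same way. Equivalently, the \emph{transferred differential} $D$ on $\cA\vee\cF(U)$ extends the differential of $\cA$ and is given by
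\begin{equation}\label{eq:transfer}
D|_U=d_1+\Pi\, d_+\, i,\qquad \Pi|_W=p-\Pi\, d_+H .
\end{equation}
The second equation defines, by induction on arity, a morphism of graded operads $\Pi\colon\cA\vee\cF(W)\to\cA\vee\cF(U)$ fixing $\cA$. We use \eqref{eq:transfer} only as a definition, and do not even assume that $D^2=0$.

\section{The notions of homotopy}\label{sec:notions}

\subsection{Concordance, Quillen homotopy and gauge homotopy}

Let $X$ and $Y$ be homotopy $\cP$-algebras, given by a map from $\cA$ to the two-coloured endomorphism operad $\cE$ of $(X,Y)$. Homotopy morphisms from $X$ to $Y$ are the degree zero solutions of \eqref{eq:mor} in $\cE$. That equation is also the Maurer--Cartan equation of the convolution $L_\infty$-algebra $\mathcal{L}(X,Y)$.

Let $\Omega=\kk[t,dt]$, with $|dt|=-1$. Let $\cE^\Omega$ be the operad of $\Omega$-multilinear operations on $(\Omega\otimes X,\Omega\otimes Y)$, whose mixed operations are the linear maps $X^{\otimes n}\to\Omega\otimes Y$. It contains $\Omega\otimes\cE$ and has evaluation morphisms $\ev_0,\ev_1\colon\cE^\Omega\to\cE$.

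\begin{definition}
A \emph{concordance} between homotopy morphisms $\alpha$ and $\beta$ is a degree zero solution $\phi$ of \eqref{eq:mor} in $\cE^\Omega$ with $\ev_0\phi=\alpha$ and $\ev_1\phi=\beta$. It is a \emph{Quillen homotopy} if its degree in $t$ is bounded in each arity. It is a \emph{gauge homotopy} if, moreover, its $dt$-coefficient does not depend on $t$.
\end{definition}

These are the usual notions. A concordance is a homotopy morphism from $X$ to $\Omega\otimes Y$. A Quillen homotopy is a Maurer--Cartan element of $\Omega\otimes\mathcal{L}(X,Y)$, completed by arity. For $\phi=\alpha(t)+dt\,\lambda$ with $\lambda$ constant, the $dt$-component of \eqref{eq:mor} is the equation of the gauge flow generated by $\lambda$; see \cite{Get}.

\subsection{Operadic homotopy}

Let $U$ be spanned by three families of mixed generators $f(c)$, $g(c)$, $h(c)$, of degrees $|c|$, $|c|$, $|c|+1$, with $d_1h=g-f$. Thus $U$ is the tensor product of the cellular chains of the interval with $\cC$. In \cite{DP} these families are labelled by the cells $\mathbf{0}$, $\mathbf{1}$, $\mathbf{01}$, written to the right of $c$, which changes the formulae by Koszul signs. Put
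\[
[[h]]_n=\Sym\Big(\sum_{k=0}^{n-1}g_1^{\otimes k}\otimes h_1\otimes f_1^{\otimes(n-1-k)}\Big),
\]
where $\Sym$ is the average over all permutations of the factors.

\begin{definition}\label{def:hyp}
The operad $\cP$ satisfies the \emph{homotopy hypothesis} if the differential of $\cA$ extends to $\cA\vee\cF(U)$ in such a way that
\begin{enumerate}
\item[(i)] there is a surjective quasi-isomorphism $\cA\vee\cF(U)\to\Pmor$;
\item[(ii)] both $f$ and $g$ satisfy \eqref{eq:mor};
\item[(iii)] $dh_1=g_1-f_1$, and for $c\in\cC(n)$ with $n\ge2$,
\begin{equation}\label{eq:lead}
dh(c)\equiv g(c)-f(c)-h_1\,\mu(c)+(-1)^{|\nu(c)|}\,\nu(c)\,[[h]]_n .
\end{equation}
\end{enumerate}
An \emph{operadic homotopy} between $\alpha$ and $\beta$ is then a morphism of dg operads $\cA\vee\cF(U)\to\cE$ that extends the given map on $\cA$ and sends $f$ to $\alpha$ and $g$ to $\beta$.
\end{definition}

\begin{remark}\label{rem:reading}
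Formula \eqref{eq:lead} specifies all terms having a vertex of arity $n$, which is what the proof of \cite[Th.~3]{DP} establishes. The omitted terms lie in the ideal generated by the mixed generators of arity less than $n$. In \cite[\S3.3]{DP} the generators of that ideal are written with a bar over $\cP^{\ac}$, which taken literally would exclude $f_1$, $g_1$ and $h_1$. They must be included: otherwise the hypothesis fails for $\cP=\Lie$, by Remark~\ref{rem:Lie}.
\end{remark}

\section{Operadic homotopy and Sullivan's cylinder}\label{sec:cylinder}

\begin{theorem}\label{th:main}
Every Koszul operad $\cP$ satisfies the homotopy hypothesis.
\end{theorem}

\begin{proof}
Adjoin to $\cM$ the family $h$ and its differentials freely:
\[
\cK=\cM\vee\cF(h\oplus dh).
\]
Let $r\colon\cK\to\cM$ be the retraction that kills $h$ and $dh$. By Propositions~\ref{prop:basic}(a) and~\ref{prop:M}, the composite $\cK\to\cM\to\Pmor$ is a surjective quasi-isomorphism. It remains to find $g$ inside $\cK$.

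Let $\sigma$ be the derivation of degree $1$ with $\sigma f=h$ that vanishes on $\cA$, $h$ and $dh$. Put
\[
\theta=d\sigma+\sigma d .
\]
This derivation commutes with $d$ and vanishes on $\cA$ and $h$. It raises the number of vertices labelled by $h$ or $dh$ by one, so $\theta^{n+1}=0$ in arity $n$. Hence $e^{t\theta}$ is a family of automorphisms of the dg operad $\cK$, polynomial in $t$ in each arity, that fix $\cA$ and $h$. Define
\[
f^t=e^{t\theta}f,\qquad g=e^{\theta}f .
\]
Applying $e^\theta$ to \eqref{eq:mor} shows that $g$ satisfies \eqref{eq:mor}. Since $\theta f=dh+\sigma(df)$, we have
\begin{equation}\label{eq:key}
g-f=\int_0^1e^{t\theta}\theta f\,dt=dh+\int_0^1e^{t\theta}\sigma(df)\,dt .
\end{equation}

In arity one, $df_1=0$, so $dh_1=g_1-f_1$ and $f_1^t=(1-t)f_1+tg_1$. In arity $n\ge2$, substituting \eqref{eq:morlead} into \eqref{eq:key} gives
\[
g(c)-f(c)\equiv dh(c)+h_1\,\mu(c)-(-1)^{|\nu(c)|}\,\nu(c)\int_0^1\sum_{j=1}^n(f_1^t)^{\otimes(j-1)}\otimes h_1\otimes(f_1^t)^{\otimes(n-j)}\,dt .
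\]
A word with one letter $h_1$, $k$ letters $g_1$ and $n-1-k$ letters $f_1$ occurs in this integral with coefficient
\[
\int_0^1t^k(1-t)^{n-1-k}\,dt=\frac{k!\,(n-1-k)!}{n!},
\]
which is also its coefficient in $[[h]]_n$. This proves \eqref{eq:lead}.

Finally, \eqref{eq:lead} shows that $g(c)-f(c)$ differs from $dh(c)$ by composites of elements of $\cA$ and mixed generators of smaller arity. By Proposition~\ref{prop:basic}(b), we may replace the generators $dh$ by $g-f$, and then by $g$. So $\cK=\cA\vee\cF(U)$, and conditions (i)--(iii) hold.
\end{proof}

From now on, operadic homotopies are defined using $\cK$.

\begin{remark}\label{rem:Lie}
We justify the last sentence of Remark~\ref{rem:reading}; nothing below depends on it. Take $\cP=\Lie$ and any differential as in Definition~\ref{def:hyp}. Set $\mu=0$, replace $\Lie_\infty$ by $\Lie$ in colour $y$, and evaluate the mixed operations on a one-dimensional space of degree $-1$. We obtain a free graded Lie algebra on elements $f_n,g_n$ of degree $-1$ and $h_n$ of degree $0$. After rescaling,
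\[
df_n=-\tfrac12\sum_{i+j=n}[f_i,f_j],\qquad dh_1=g_1-f_1,\qquad dh_2=g_2-f_2+\tfrac12[h_1,f_1+g_1],
\]
and $dg_n$ is given by the same formula as $df_n$. If the omitted terms of \eqref{eq:lead} lay in the ideal of the non-unary mixed generators, we would have
\[
dh_3=g_3-f_3+\lambda_1[h_1,f_2]+\lambda_2[h_1,g_2]+\lambda_3[h_2,f_1]+\lambda_4[h_2,g_1]
\]
for some scalars $\lambda_i$. The coefficients of $[f_1,f_2]$, $[[h_1,g_1],f_1]$ and $[[h_1,f_1],f_1]$ in $d^2h_3$ would then be $1-\lambda_1-\lambda_3$, $\lambda_3/2$ and $\lambda_3/2-\lambda_1$. These cannot all vanish.
\end{remark}

\section{Concordance and the cylinder}\label{sec:concordance}

\subsection{The universal gauge homotopy}

Both comparisons in this section rest on the following observation.

\begin{proposition}\label{prop:universal}
The family $f^t+dt\,h$ satisfies \eqref{eq:mor} in $\Omega\otimes\cK$.
\end{proposition}

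\begin{proof}
The map $\Phi=(1+dt\,\sigma)e^{t\theta}\colon\cK\to\Omega\otimes\cK$ fixes $\cA$. It is a morphism of operads because $\sigma$ is a derivation and $(dt)^2=0$. It commutes with the differentials, since
\[
d\,\Phi=\big(d+dt\,(\theta-d\sigma)\big)e^{t\theta}=(1+dt\,\sigma)\,d\,e^{t\theta}=\Phi\, d .
\]
So $\Phi f$ satisfies \eqref{eq:mor}. The derivation $\sigma^2$ vanishes on generators, so $\sigma^2=0$ and $\sigma$ commutes with $\theta$. Therefore $\sigma f^t=e^{t\theta}h=h$, and $\Phi f=f^t+dt\,h$.
\end{proof}

\subsection{The transferred structures}

The \emph{concordance operad} of \cite{DP} is $\cQ=\cA\vee\cF(W)$, where $W$ is spanned by mixed generators $a_j(c)$ and $b_j(c)$, $j\ge0$, of degrees $|c|$ and $|c|+1$. Its differential is defined by requiring the formal series
\[
\sum_{j\ge0}\big(t^ja_j+t^jdt\,b_j\big)
\]
to satisfy \eqref{eq:mor}; it squares to zero because the differential of $\cM$ does. It has the form considered in Section~\ref{sec:formula}, with $d_1a_j=0$ and $d_1b_j=(j+1)a_{j+1}$.

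For $N\ge2$, let $W_{(N)}$ be the subcomplex of $(W,d_1)$ spanned by the $a_j$ and $b_{j-1}$ with $j\ge N$. Define $H$ on $W_{(2)}$ by $Ha_j=b_{j-1}/j$ and $Hb_{j-1}=0$. The maps used in \cite{DP} are $p\colon W\to U$, $i_N\colon U\to W$ and $H_N\colon W\to W$, given by
\begin{gather*}
pa_0=f,\qquad pa_1=g-f,\qquad pb_0=h,\qquad p(W_{(2)})=0,\\
i_Nf=a_0,\qquad i_Ng=\sum_{j=0}^{N-1}a_j,\qquad i_Nh=\sum_{j=1}^{N-1}\frac{b_{j-1}}{j},\qquad H_N=H(\id-i_Np).
\end{gather*}
On the generators of $\cA$, the maps $p$ and $i_N$ are the identity and $H_N$ is zero.

\begin{theorem}\label{th:transfer}\leavevmode
\begin{enumerate}
\item These maps form homotopy retracts: $\id-i_Np=d_1H_N+H_Nd_1$. For all $s\ge0$, the maps $i_N-i_{N+s}$ and $H_N-H_{N+s}$ take values in $W_{(N)}$.
\item The differential $D_N$ transferred along the $N$-th retract equals the differential of $\cK$ in all arities less than $N$. Hence each transferred cooperation stabilises as $N\to\infty$, and the cobar complex of the limit is $\cK$. In particular, it is a resolution of $\Pmor$ with the leading terms \eqref{eq:lead}.
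\end{enumerate}
\end{theorem}

\begin{proof}
(1) The maps $p$ and $i_N$ commute with $d_1$, and $pi_N=\id$. So $\id-i_Np$ is a chain map into $\ker p=W_{(2)}$, where $d_1H+Hd_1=\id$. This gives the homotopy identity. The map $i_N-i_{N+s}$ takes values in $W_{(N)}$ by definition. So does $H_N-H_{N+s}=H(i_{N+s}-i_N)p$, because $H$ preserves $W_{(N)}$.

(2) By Proposition~\ref{prop:universal}, taking the coefficients of $f^t+dt\,h$ defines a morphism of dg operads $\pi\colon\cQ\to\cK$ fixing $\cA$:
\[
\pi a_j=\theta^jf/j!,\qquad \pi b_0=h,\qquad \pi b_j=0\quad(j\ge1).
\]
The image of $H_N$ lies in the span of the $b_j$ with $j\ge1$, so $\pi H_N=0$. Consequently $\pi(d_1+d_+)H_N=d\pi H_N=0$.

Now restrict to arities less than $N$. There $\theta^N=0$, so $\pi i_N$ is the identity of $U$. On $W$ we therefore have
\[
\pi=\pi(i_Np+d_1H_N+H_Nd_1)=p-\pi\, d_+H_N .
\]
This is the recursion that defines $\Pi$ in \eqref{eq:transfer}, so $\pi=\Pi$ in these arities. On $U$ we then get
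\[
d=d\,\pi\, i_N=\pi(d_1+d_+)i_N=d_1+\Pi\,d_+\,i_N=D_N .\qedhere
\]
\end{proof}

Theorems~\ref{th:main} and~\ref{th:transfer} together give \cite[Th.~3 and~4]{DP}. The comparison of homotopy categories made there also follows.

\begin{corollary}
The map $\pi\colon\cQ\to\cK$ is a surjective quasi-isomorphism. Thus $\cQ$ is a resolution of $\Pmor$, and the homotopy categories of algebras over $\cQ$, $\cK$ and $\Pmor$ are equivalent.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:basic}(b), the generators $a_{j+1}$ of $\cQ$ may be replaced by $db_j/(j+1)$. As $a_0$ satisfies \eqref{eq:mor}, the operad $\cQ$ is obtained from $\cM$ by freely adjoining the $b_j$ and their differentials. The map $\pi$ is the identity on $\cM$ and sends $b_0$ to $h$. It is therefore surjective, and a quasi-isomorphism by Proposition~\ref{prop:basic}(a). For the last assertion we use, as in \cite{DP}, Hinich's theorem that in characteristic zero a quasi-isomorphism of dg operads induces an equivalence of homotopy categories of algebras (\cite[Th.~4.7.4]{Hin97}; see \cite{Hin15} for coloured operads).
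\end{proof}

\subsection{The homotopy relations}

The cylinder also compares the notions of homotopy for a fixed pair of morphisms. The last step of the proof below is the usual passage from a right homotopy to a left homotopy \cite{Qui}, written out explicitly.

\begin{theorem}\label{th:relations}
For homotopy morphisms $\alpha$ and $\beta$ from $X$ to $Y$, the properties of being operadically homotopic, gauge homotopic, Quillen homotopic and concordant are equivalent.
\end{theorem}

\begin{proof}
An operadic homotopy $\rho\colon\cK\to\cE$ yields the gauge homotopy $\rho(f^t)+dt\,\rho(h)$, by Proposition~\ref{prop:universal}. A gauge homotopy is a Quillen homotopy, and a Quillen homotopy is a concordance.

Let $\phi$ be a concordance between $\alpha$ and $\beta$. Let $\rho_0\colon\cK\to\cE$ be the retraction $r$ followed by the map $\cM\to\cE$ representing $\alpha$. Since $r\theta=0$, it sends both $f$ and $g$ to $\alpha$, and it kills $h$. We construct a morphism of dg operads $\Lambda\colon\cK\to\cE^\Omega$, extending the given map on $\cA$, with
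\[
\Lambda f=\alpha,\qquad \Lambda g=\phi,\qquad \ev_0\Lambda=\rho_0 .
\]
Suppose that $\Lambda$ is already defined on the dg suboperad generated by $\cA$, $f$, $g$ and the members of $h$ of arity less than $n$. For $c\in\cC(n)$, this suboperad contains $dh(c)$. Then $z=\Lambda(dh(c))\colon X^{\otimes n}\to\Omega\otimes Y$ is a cycle with $\ev_0z=0$. Let $J$ be the operator on $\Omega\otimes Y$ that integrates the $dt$-coefficient from $0$ to $t$. It satisfies $dJ+Jd=\id-\ev_0$ and $\ev_0J=0$. Put $\Lambda h(c)=Jz$. This is equivariant in $c$, has differential $z$, and vanishes at $t=0$, which completes the induction. The composite $\ev_1\Lambda$ is an operadic homotopy between $\alpha$ and $\beta$.
\end{proof}

\section{Further directions}\label{sec:further}

The proof of Theorem~\ref{th:main} uses only that $\cM$ is a resolution whose differential has the form \eqref{eq:morlead}. Let $\cP$ be any dg operad with $H_\bullet(\cP(1))=\kk$, and let $(\cF(V),d)$, with $V(1)=0$, be its minimal model. Markl \cite[Th.~7]{Mar} shows that $\Pmor$ has a minimal model generated by two copies of $\cF(V)$ and a mixed family $f$ indexed by $\kk\id\oplus sV$, with a differential satisfying \eqref{eq:morlead}. Theorem~\ref{th:main} therefore holds for such $\cP$, with the same proof, once \eqref{eq:mor} is replaced by that differential. An extension of this kind is asked for in \cite[\S6]{DP}.

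Markl's conjecture on resolutions of arbitrary diagrams of algebras \cite{Mar,Dou} is not settled by this argument, since we began with a known resolution $\cM$ and only enlarged it. It would be interesting to know whether similar changes of variables reduce the conjecture, for a given diagram shape, to a single resolution of the indexing category.

\end{document}
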